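\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ind}{ind}

\begin{document}

\title[Localisation and realisation]{Localisation and realisation of equivariant Seiberg--Witten invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Baraglia proved a localisation formula for the cohomological equivariant Seiberg--Witten invariants of cyclic groups of prime power order. We prove a localisation theorem for every finite group, with integer coefficients and without inverting any class. It needs a complex structure on the non-invariant part of $H^+$, which is automatic for groups of odd order and cannot be omitted in general. With suitable finite coefficients we give a closed formula that needs no such hypothesis. For free actions we prove a system of congruences between the Seiberg--Witten invariants of all the quotients, allowing $b_1>0$. In dimension zero the system is complete: every solution is realised by a simply-connected symplectic $4$-manifold.
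\end{abstract}

\maketitle

\section{Introduction}

Let a finite group $G$ act smoothly on a closed, connected, oriented $4$-manifold $X$, preserving the orientation and the isomorphism class of a spin$^c$-structure $\fs$. The Seiberg--Witten equations then give two kinds of invariants. Baraglia's equivariant invariants \cite{bar} use all solutions and lie in the cohomology of $G$. The reduced invariants use only the solutions fixed by a subgroup. This paper is concerned with how the two kinds are related, and with which values they can take.

For groups of prime order, relations modulo $p$ were found by Fang \cite{fan}, Ruan--Wang \cite{rw}, Nakamura \cite{na1,na2} and Szymik \cite{szy}. The most general results we know of are those of \cite{bar}. They include a localisation formula in $K$-theory for all finite groups, a localisation formula in cohomology for cyclic groups of prime power order \cite[Theorem 1.5]{bar}, and a congruence modulo $|G|$ for free actions \cite[Theorem 1.4]{bar}. We remove the restriction on the group from localisation in cohomology. We also replace the congruence for free actions by a necessary and sufficient condition.

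\subsection{Main results}

We assume throughout that $H^+(X)^G\neq0$, and compute all invariants in the chamber of a fixed non-zero $\phi\in H^+(X)^G$. Suppose for now that $b_1(X)=0$. The lifts of $G$ to $\fs$ form a central extension $\Gamma=G_\fs$ of $G$ by $S^1$. Finite-dimensional approximation gives a $\Gamma$-equivariant monopole map $f$, with Dirac index $D$ and expected dimension $\delta=d(X,\fs)$. The equivariant invariant is a map
\[
SW_{G,f}:H^*(B\Gamma;\Z)\to H^{*-\delta}(G;\Z_w),
\]
where $w$ is the orientation character of $H^+=H^+(X)$.

Let $\cP(\Gamma)$ be the set of subgroups $K\subset\Gamma$ with $K\cap S^1=1$. Write $\Gamma_K$ for the normaliser of $K$, and $H_K\subseteq N_K$ for the images of $K\subseteq\Gamma_K$ in $G$. The restriction $f^K$ of $f$ to the $K$-fixed points is an $N_K$-monopole map. Its invariants $SW_{N_K,f^K}$ are the reduced invariants. Forgetting the group leaves an integer $\overline{SW}(K)$. The first three results hold for all abstract monopole maps (see Section \ref{sec:mm}).

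\medskip
\noindent{\bf Localisation with integer coefficients.}

\begin{theorem}\label{thm:int}
Let $G$ be any finite group and suppose that $H^+/(H^+)^G$ has a $G$-invariant complex structure. Let $\theta\in H^k(B\Gamma;\Z)$ be a polynomial in Chern classes of representations of $\Gamma$. There are classes $\theta_K\in H^*(B\Gamma_K;\Z)$, depending only on $\theta$ and on the representations in the domain and target of $f$, such that
\[
SW_{G,f}(\theta)=\sum_{[K]\neq1}\tr_{N_K}^G\,SW_{N_K,f^K}(\theta_K).
\]
The sum is over the non-trivial conjugacy classes in $\cP(\Gamma)$. The equality holds in $H^{k-\delta}(G;\Z)$ if $k>\delta$, and modulo $|G|$ if $k=\delta$.
\end{theorem}

If $\Gamma$ splits then $H^*(B\Gamma;\Z)=H^*(G;\Z)[x]$, and the classes $\theta=x^m$ determine all of $SW_{G,f}$. The hypothesis on $H^+$ is implied by the one in the $K$-theoretic formula \cite[Theorem 1.6]{bar}. It always holds when $|G|$ is odd, so by passing to Sylow subgroups the theorem applies to the odd-primary part of the invariants of any action. Example \ref{ex:real} shows that the hypothesis cannot be dropped for abstract monopole maps.

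\medskip
\noindent{\bf A closed formula.} Let $P\neq1$ be a Sylow $p$-subgroup of $G$. Choose a central cyclic subgroup $C'\subseteq P$ of order $q>1$, and let $C\subseteq C'$ have order $p$. Let $e_0$ be the Euler class of the representation of $P$ induced from a faithful character of $C'$.

\begin{theorem}\label{thm:central}
For any finite group $G$ and any $H^+$, the map
\[
H^*(G;\Z_{q,w})\to H^*(P;\Z_{q,w})[e_0^{-1}]
\]
is injective. For every $\theta$ it sends the mod $q$ reduction of $SW_{G,f}(\theta)$ to
\[
\sum_{[K]}\tr_{P_K}^P\,SW_{P_K,f^K}\Big(e\big(H^+/(H^+)^C\big)\,e(D/D^K)^{-1}\,\theta\Big).
\]
The sum is over $P$-conjugacy classes of $K\in\cP(\Gamma)$ with $H_K=C$, and $P_K=P\cap N_K$.
\end{theorem}

For $G=P=C'$ this is \cite[Theorem 1.5]{bar}. The next result was known for $G=\Z_p$ by \cite[Theorem 1.9]{bar}.

\begin{corollary}\label{cor:ab}
If $G$ has abelian Sylow subgroups and $\Gamma$ splits, then the integral invariant $SW_{G,f}$ is determined by $D$, $H^+$ and the integers $\overline{SW}(K)$, $K\in\cP(\Gamma)$.
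\end{corollary}

\noindent{\bf Free actions.} Now let $G$ act freely, with $b_1(X)$ arbitrary. Put $Y=X/G$ and $h_Y=1-b_1(Y)+b_+(Y)$. Let $\cP$ be the finite set of pairs $\kappa=(H,\ft)$, where $H=H_\kappa\subseteq G$ and $\ft$ is a spin$^c$-structure on $X/H$ which pulls back to $\fs$. Write $(H,\ft)\le(H',\ft')$ if $H\subseteq H'$ and $\ft'$ pulls back to $\ft$. The group $G$ acts on $\cP$. Let $W_\kappa$ be the stabiliser of $\kappa$ modulo $H_\kappa$, and let $\mu$ be the M\"obius function of the subgroup lattice. If $b_1(X)=0$ then $\cP\cong\cP(\Gamma)$ \cite[\S3]{szy}.

\begin{theorem}\label{thm:free}
Suppose that $G$ acts freely, $h_Y$ is even and $d(X,\fs)\ge0$. If $b_1(X)>0$, suppose also that $2|G|$ divides $d(X,\fs)$. Give the quotients admissible homology orientations (\S\ref{sec:or}). Then for every $\kappa=(H,\ft)\in\cP$ the number
\begin{equation}\label{equ:cong}
n_\kappa=\frac1{|W_\kappa|}\sum_{(H',\ft')\ge\kappa}\mu(H,H')\,SW(X/H',\ft')
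\end{equation}
is an integer. If $b_1(X)=0$ and $d(X,\fs)=0$, then for all $\theta$
\begin{equation}\label{equ:freeloc}
SW_{G,f}(\theta)=\sum_{[K]}n_K\,\tr_{H_K}^G(\theta|_K).
\end{equation}
\end{theorem}

The parity condition on $h_Y$ is also implicit in \cite[\S6.3]{bar}, where $\R\oplus H^+(X)$ is identified with a multiple of $\C[G]$. The argument given there treats $b_1(X)=d(X,\fs)=0$. In that case the integrality of \eqref{equ:cong} is close to what one gets by applying \cite[Theorem 1.4]{bar} to each $W_\kappa$, and for odd $|G|$ it is essentially in \cite[\S5.3]{bar}. Our main result on free actions is the converse.

\begin{theorem}\label{thm:real}
Let $\Gamma$ be any central extension of a finite group $G$ by $S^1$. Let $a:\cP(\Gamma)\to\Z$ be a conjugation invariant function such that
\[
\sum_{K'\supseteq K}\mu(H_K,H_{K'})\,a(K')\equiv0\pmod{|N_K/H_K|}\quad\text{for all }K\in\cP(\Gamma).
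\]
Then there is a simply-connected symplectic $4$-manifold $X$ with a free symplectic $G$-action and an invariant spin$^c$-structure $\fs$, such that $G_\fs\cong\Gamma$, $d(X,\fs)=0$, $b_+(X/G)>1$ and, for admissible homology orientations,
\[
SW(X/H_K,\fs/K)=a(K)\quad\text{for all }K\in\cP(\Gamma).
\]
The equivariant homotopy type of $X$ can be chosen to depend only on $G$.
\end{theorem}

Some questions remain. The classes $\theta_K$ in Theorem \ref{thm:int} come from a recursion, and we have no closed expression for them. We do not know whether Corollary \ref{cor:ab} holds for all finite groups. We do not determine the possible invariants of free actions with $h_Y$ odd or with $d(X,\fs)>0$.

\subsection{Structure of the paper}

Section \ref{sec:mm} expresses the invariants as Euler classes. Section \ref{sec:loc} proves the two localisation theorems. Section \ref{sec:free} proves the congruences for free actions, and Section \ref{sec:real} proves their converse. Section \ref{sec:ex} gives examples concerning the hypotheses.

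\section{Equivariant monopole maps}\label{sec:mm}

Following \cite[\S2]{bar}, a {\em $G$-monopole map} is a based $\Gamma$-map $f:S^{V\oplus U}\to S^{V'\oplus U'}$ whose restriction to $U$ is the inclusion into $U'=U\oplus H^+$. Here $S^1$ acts by scalars on the complex representations $V,V'$ and trivially on the real representations $U,U'$. We put $D=V-V'$ and $\delta=2\dim_\C D-\dim H^+-1$.

If $\sigma$ is an invariant section of a $G$-vector bundle $E$ and has compact zero set, let $e(E,\sigma)$ be the pullback of the equivariant Thom class by $\sigma$. This class has compact support and is unchanged by homotopies with compact zero set. Set
\[
B=\big((V\setminus0)\times U\big)/S^1=\PP(V)\times U\times\R_{>0},\qquad E=V'(1)\oplus U'.
\]
On the open set $O\subseteq B$ where $f$ is finite, $\sigma=f-\phi$ is an invariant section of $E$ with compact zero set. Integrating $e(E,\sigma)$ over $U\times\R_{>0}$ gives a class $\eta\in H^*_G(\PP(V);\Z_w)$. The definition in \cite[\S2.2]{bar} becomes
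\begin{equation}\label{equ:def}
SW_{G,f}(\theta)=\int_{\PP(V)}\eta\,\theta=\int_Be(E,\sigma)\,\theta,
\end{equation}
where we orient $B$ so that the signs agree. The corresponding objects for $f^K$ are denoted by $B^K,E^K,O^K,\eta_K$. The section for $f^K$ is the restriction of $\sigma$.

\section{Localisation in cohomology}\label{sec:loc}

The proof of Theorem \ref{thm:int} replaces $\sigma$ by the pullback of a universal algebraic section. The use of such sections, and of the closure of the free part of their zero set, is an idea of Fukaya--Ono \cite{fo}. It was developed by Parker \cite{par} and Bai--Xu \cite{bx} to define integer curve counts. We combine it with equivariant Chow groups \cite{eg}. These are useful here because, unlike cohomology classes, their elements always extend from an open subset.

\subsection{A universal section}

Write $H^+=(H^+)^G\oplus H_1$ with $H_1$ complex. After suspending by $U$ we may assume that $U$ is complex. Then $M=\PP(V)\times U$ is a smooth quasi-projective $G$-variety and $E_1=V'(1)\oplus U\oplus H_1$ is an algebraic $G$-bundle on it. We have $B=M\times\R_{>0}$ and $E=E_1\oplus(H^+)^G$.

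\begin{lemma}\label{lem:univ}
There is an algebraic $G$-bundle $F\to M$ and an equivariant morphism $\epsilon:F\to E_1$ such that, for each $y\in M$, the stabiliser $G_y$ acts trivially on $F_y$ and $\epsilon(F_y)=(E_1)_y^{G_y}$.
\end{lemma}
\begin{proof}
Let $\pi:M\to M/G$ be the quotient map. Since $M/G$ is quasi-projective, the coherent sheaf $(\pi_*E_1)^G$ is a quotient of a vector bundle $F_0$. Take $F=\pi^*F_0$, with the induced map to $E_1$. Stabilisers act trivially on its fibres, so $\epsilon(F_y)\subseteq(E_1)_y^{G_y}$.

Conversely let $v\in(E_1)_y^{G_y}$. On an invariant affine neighbourhood of $y$, choose a section of $E_1$ which equals $v/|G_y|$ at $y$ and vanishes on the rest of the orbit. The sum of its translates is invariant and has value $v$ at $y$. It lifts locally to $F_0$.
\end{proof}

For $K\in\cP(\Gamma)$ put $M^K=\PP(V^K)\times U^K$. Let $M_K\subseteq M^K$ be the Zariski open set of points $([v],u)$ such that $(v,u)$ has stabiliser exactly $K$. The sets $M_K$ partition $M$, and $G$ acts freely on $M_1$.

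Let $T$ be the total space of $F$. Regard $\epsilon$ as a section over $T$ of the pullback of $E_1$, and let $Z$ be its zero set. Write $T^K,Z^K$ for the parts of $T,Z$ over $M^K$, and $Z_K$ for the part of $Z$ over $M_K$. On $T^K$ the section $\epsilon$ takes values in $E_1^K$. Its localised top Chern class \cite[\S14.1]{ful}, as a section of that bundle, is an element
\[
z_K\in CH_*^{N_K}(Z^K).
\]
By Lemma \ref{lem:univ}, $\epsilon:F\to E_1^K$ is surjective over $M_K$. Hence $Z_K$ is a vector bundle over $M_K$, and $z_K$ restricts to $[Z_K]$. For $c\in CH^*_{N_K}(M^K)$ let $j_K(c)$ be the image of $c\cap z_K$ under the proper push-forward
\[
CH_*^{N_K}(Z^K)=CH_*^G(G\times_{N_K}Z^K)\to CH_*^G(Z).
\]

\begin{lemma}\label{lem:chow}
Every element of $CH_n^G(Z)$ has the form
\[
\sum_im_i[S_i]+\sum_{[K]\neq1}j_K(c_K),
\]
where $m_i\in\Z$ and each $S_i\subseteq Z$ is a closed invariant algebraic set of pure dimension $n$ in which $S_i\cap Z_1$ is dense.
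\end{lemma}
\begin{proof}
Since $G$ acts freely on $Z_1$, we have $CH_n^G(Z_1)=CH_n(Z_1/G)$. So the restriction of the given class to $Z_1$ is represented by an invariant cycle. Subtract the closure of this cycle. By the localisation sequence, what remains comes from $Z\setminus Z_1$.

Now list the conjugacy classes $[K]$ in order of increasing $|K|$. Suppose that the class comes from the closed set $Z'$ formed by the strata from $[K]$ onwards. Then $Z^K\subseteq Z'$, and $G\times_{N_K}Z_K$ is open in $Z'$. The maps
\[
CH^*_{N_K}(M^K)\to CH^*_{N_K}(M_K)\to CH^*_{N_K}(Z_K)
\]
are surjective, the first by the localisation sequence and the second by homotopy invariance. Thus on $Z_K$ our class equals $c_K\cap[Z_K]$ for some $c_K\in CH^*_{N_K}(M^K)$. The push-forward of $c_K\cap z_K$ to $Z'$ has the same restriction. The difference therefore comes from the later strata, and we continue by induction.
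\end{proof}

\subsection{Integer coefficients}

\begin{proof}[Proof of Theorem \ref{thm:int}]
Representations of $\Gamma$ define algebraic $G$-bundles on $\PP(V)$, so $\theta$ lifts to $CH^*_G(M)$. Lemma \ref{lem:chow} gives
\begin{equation}\label{equ:chow}
\theta\cap z_1=\sum_im_i[S_i]+\sum_{[K]\neq1}j_K(c_K).
\end{equation}
The variety $M^K$ is the quotient by $\C^*$ of an open subset of the representation $V^K\oplus U^K$. Hence $c_K$ comes from the equivariant Chow ring of a point for the complexification of $\Gamma_K$. Its cycle class is therefore the pullback of some $\theta_K\in H^*(B\Gamma_K;\Z)$. So far $f$ has not been used.

The cycle map takes $CH^G_*(Z)$ to $H_G^*(T,T\setminus Z;\Z)$. It respects proper push-forward and Chern classes, and takes localised top Chern classes to pullbacks of Thom classes (\cite[Chapter 19]{ful}, applied to algebraic approximations of the Borel construction as in \cite{eg}). Write $\tau$ for Thom classes and $\iota_K:T^K\to T$ for the inclusion. Then \eqref{equ:chow} gives
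\begin{equation}\label{equ:supp}
\theta\,\epsilon^*\tau_{E_1}=\sum_im_i[S_i]+\sum_{[K]\neq1}\tr_{N_K}^G(\iota_K)_*\big(\theta_K\,\epsilon^*\tau_{E_1^K}\big)
\quad\text{in }H^*_G(T,T\setminus Z;\Z).
\end{equation}

Consider the bundle $\widehat F=F\oplus(H^+)^G$ on $O$ and the map $\widehat\epsilon=\epsilon\oplus1:\widehat F\to E$. Stabilisers act trivially on the fibres of $\widehat F$, so every vector of $\widehat F$ extends to a smooth invariant section with compact support. Also $\sigma(b)\in E_b^{G_b}=\widehat\epsilon(\widehat F_b)$ for each $b\in O$. An invariant partition of unity now gives a smooth invariant section $\nu$ of $\widehat F$ with $|\widehat\epsilon\nu-\sigma|<|\sigma|$ outside a compact set. We may replace $\sigma$ by $\widehat\epsilon\nu$ in \eqref{equ:def}, both for $f$ and for every $f^K$.

View $\nu$ as an equivariant map $O\to T\times(H^+)^G$. The preimage of $Z\times0$ is compact. Stratify each $S_i$ by invariant smooth subvarieties, with those of top dimension contained in $Z_1$. Choose finitely many compactly supported invariant sections which span $\widehat F$ near $\nu^{-1}(Z\times0)$. By Sard's theorem, adding a small generic combination of them makes $\nu$ transverse to all strata of all $S_i\times0$.

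Multiply \eqref{equ:supp} by the Thom class of $(H^+)^G$, pull back by $\nu$ and integrate over $B$. The left side gives $SW_{G,f}(\theta)$. Since $\nu$ covers the submersion $O\to M$, it is transverse to $T^K\times(H^+)^G$, with preimage $O^K$. So pullback commutes with $(\iota_K)_*$, and the term indexed by $K$ gives $\tr_{N_K}^GSW_{N_K,f^K}(\theta_K)$.

The term $[S_i]$ gives a class supported on $\nu^{-1}(S_i\times0)$. The real codimension of $S_i\times0$ is $\operatorname{rank}E+k=\dim B+k-\delta$. If $k>\delta$ the preimage is empty. If $k=\delta$ it is a finite free $G$-set of transverse intersection points, with signs constant on orbits. It then contributes a multiple of $|G|$.
\end{proof}

\subsection{Central subgroups}

We now use the notation of Theorem \ref{thm:central}. Let $\lambda$ be the chosen faithful character of $C'$ and let $\rho=\ind_{C'}^P\lambda$, so that $e_0=e(\rho)$. The next lemma is a version of Duflot's theorem \cite{duf}, proved by the method of Broto--Henn \cite{bh}.

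\begin{lemma}\label{lem:duf}
Multiplication by $e_0$ is injective on $H^*(P;\Z_{q,w})$.
\end{lemma}
\begin{proof}
Multiplication $m:C'\times P\to P$ is a split surjective homomorphism, so $m^*$ is injective. As $m^*\rho=\lambda\boxtimes\rho$, the class $m^*e_0$ is a monic polynomial in $v=c_1(\lambda)$ with coefficients in $H^*(P;\Z)$.

Compute $H^*(C'\times P;m^*\Z_{q,w})$ using the periodic resolution for $C'$. The norm element of $C'$ acts as zero on $\Z_{q,w}$. So the double complex is the direct sum of its pairs of columns $\{2i,2i+1\}$, and $v$ maps each pair isomorphically to the next. The cohomology is thus $N\oplus vN\oplus v^2N\oplus\cdots$ for an $H^*(P;\Z)$-module $N$. A monic polynomial in $v$ acts injectively on this.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:central}]
Restriction to a Sylow $p$-subgroup is injective with $\Z_{q,w}$ coefficients. Together with Lemma \ref{lem:duf} this proves the first assertion. For the second we adapt \cite[\S6.1]{bar}.

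If $q>2$, a generator of $C'$ has no real eigenvalue on $U/U^C$ or on $H^+/(H^+)^C$. It therefore defines $P$-invariant complex structures on them. We use these to define their Euler classes and to compare the orientations of $H^+$ and $(H^+)^C$. If $q=2$ we use mod $2$ Euler classes.

A subgroup of $P$ which meets $C$ trivially also meets $C'$ trivially. On such a subgroup $\rho$ is a multiple of the regular representation, so $e_0$ vanishes. By the localisation theorem \cite[III (3.8)]{die}, restriction to $C$-fixed points becomes an isomorphism after inverting $e_0$. This holds for compact $P'$-manifolds whenever $C\subseteq P'\subseteq P$. Applying it to sphere bundles and using the Gysin sequence, we see that $e(U/U^C)$ and $e(V/V^K)$ are units in $H^*_{P_K}(\PP(V^K);\Z_q)[e_0^{-1}]$. In the theorem, $e(D/D^K)^{-1}$ means $e(V'/V'^K)e(V/V^K)^{-1}$ in this ring, and $SW_{P_K,f^K}$ is extended to the ring by \eqref{equ:def}.

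The fixed set $\PP(V)^C$ is the disjoint union of the $\PP(V^K)$ with $H_K=C$, and the normal bundles are $(V/V^K)(1)$. Hence
\[
\int_{\PP(V)}\eta\,\theta=\sum_{[K]}\tr_{P_K}^P\int_{\PP(V^K)}\eta\,\theta\,e(V/V^K)^{-1}.
\]
On $B^K$ the section $\sigma$ takes values in $E^K$. Restricting $e(E,\sigma)$ to $B^K$ therefore gives
\[
e(U/U^C)\,\eta|_{\PP(V^K)}=\eta_K\,e(V'/V'^K)\,e(U/U^C)\,e\big(H^+/(H^+)^C\big).
\]
Cancel $e(U/U^C)$ and substitute.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:ab}]
Two monopole maps with the same $D$ and $H^+$ can be suspended to have the same domain and target. The degree zero part of $SW_{G,f}$ is determined by $\overline{SW}(1)$. In positive degrees we may restrict to Sylow subgroups. So assume that $G=P$ is a $p$-group and that $\Gamma$ is abelian, and use induction on $|P|$.

Take $q$ to be the exponent of $P$. It annihilates $H^n(P;\Z_w)$ for $n>0$. This follows from the K\"unneth theorem if $w$ is trivial, and otherwise from the fact that a central element acts by $-1$. Thus reduction mod $q$ is injective on these groups. By Theorem \ref{thm:central} it remains to determine $\eta_K$ when $H_K=C$.

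Choose a character of $\Gamma$ which is the identity on $S^1$ and trivial on $K$, and let $x$ be its Chern class. By the projective bundle theorem, $\eta_K$ is determined by the classes $SW_{P,f^K}(x^m)$. These are inflated from the invariants of $f^K$ as a $P/C$-monopole map, with abelian extension $\Gamma/K$. The integer reduced invariants of that map are the $\overline{SW}(K')$ with $K'\supseteq K$, so the inductive hypothesis applies.
\end{proof}

\section{Free actions}\label{sec:free}

\subsection{The Burnside module}

We regard the Burnside ring $A(H)$ as a ring of functions on the subgroups of $H$, a finite $H$-set $S$ giving the function $J\mapsto|S^J|$. For $\kappa\in\cP$ with $H=H_\kappa$, and $u\in A(H)$, define functions on $\cP$ by
\[
\ind_\kappa(u)(\lambda)=\sum_{gH\,:\,\lambda\le g\kappa}u(g^{-1}H_\lambda g),\qquad b_\kappa=\ind_\kappa(1).
\]
Let $\widehat A(\cP)$ be the group generated by the $b_\kappa$. For $\cP=\cP(\Gamma)$ this is the Burnside module of \cite[\S5.2]{bar}, a twisted form of Dress's monomial Burnside ring, described by its marks.

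\begin{lemma}\label{lem:burn}
\begin{enumerate}
\item A $G$-invariant function $a:\cP\to\Z$ equals $\sum_{[\kappa]}n_\kappa b_\kappa$, where $n_\kappa=|W_\kappa|^{-1}\sum_{\lambda\ge\kappa}\mu(H_\kappa,H_\lambda)a(\lambda)$. It lies in $\widehat A(\cP)$ if and only if all $n_\kappa$ are integers.
\item $\ind_\kappa(u)$ is $u(H_\kappa)b_\kappa$ plus an integer combination of the $b_\lambda$ with $\lambda<\kappa$. The group $\widehat A(\cP)$ is closed under pointwise multiplication by $A(G)$.
\item For a real representation $N$ of $H$, the function $J\mapsto(-1)^{\dim N^J}$ lies in $A(H)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For each $J\subseteq H_\kappa$ there is exactly one $\kappa|_J\le\kappa$ with subgroup $J$. So intervals in $\cP$ are intervals in the subgroup lattice, and
\[
\sum_{\lambda\ge\nu}\mu(H_\nu,H_\lambda)b_\kappa(\lambda)=\#\{gH_\kappa:g\kappa=\nu\}.
\]
This is $|W_\kappa|$ if $\nu$ is conjugate to $\kappa$, and zero otherwise. M\"obius inversion gives (1). Part (2) follows from $\ind_\kappa[H_\kappa/J]=b_{\kappa|_J}$ and from $u\,b_\kappa=\ind_\kappa(u|_{H_\kappa})$ for $u\in A(G)$. For (3), note that $(-1)^{\dim N^J}=1-\chi(S(N)^J)$, and count cells in an equivariant cell structure on the sphere $S(N)$.
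\end{proof}

\subsection{Equivariant transversality}

We need only the following elementary case.

\begin{lemma}\label{lem:tr}
Let $E\to B$ be a $G$-bundle over a $G$-manifold, with $T_bB\cong E_b$ as representations of $G_b$ for all $b$. A smooth invariant section with compact zero set can be perturbed invariantly, on a compact set, so that all its zeros are non-degenerate.
\end{lemma}
\begin{proof}
Suppose that the zeros with $|G_b|>n$ are non-degenerate. They are isolated, so the zeros in the submanifold $B_n=\{b:|G_b|=n\}$ form a compact set. Over $B_n$ the section takes values in the bundle with fibres $E_b^{G_b}$. This descends to a bundle over the manifold $B_n/G$, whose rank equals the dimension of the base. Make the section transverse there by a compactly supported perturbation. Extend the perturbation invariantly to $B$, with support disjoint from $\{|G_b|>n\}$.

There are now finitely many zeros in $B_n$. At such a zero $b$ the derivative is invertible on the $G_b$-fixed parts. Choose an equivariant isomorphism $\psi$ between the complementary parts. In a slice at $b$, add $t\psi$ times an invariant cut-off function, and extend over the orbit. This does not change the section on $B_n$, and it makes the derivative invertible for all but finitely many $t$. Continue by downward induction on $n$.
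\end{proof}

\subsection{Finite-dimensional models}

Assume the hypotheses of Theorem \ref{thm:free}. As $h_Y$ is even, so is $d(X,\fs)$, and we write it as $2m$. We repeatedly use a consequence of the Lefschetz fixed point formula: the index of an equivariant elliptic operator has trace zero on any element which acts without fixed points on $X$.

Let $\mathcal C=\mathcal C(X,\fs)$ be the space of irreducible configurations modulo gauge. Lifts of an element of $G$ to $\fs$ are unique up to gauge, so $G$ acts on $\mathcal C$. If $H$ fixes a gauge class, then each element of $H$ has a unique lift fixing a given representative. These lifts descend $\fs$ and the configuration to $X/H$. Therefore
\[
\mathcal C^H=\bigsqcup_{\ft\,:\,(H,\ft)\in\cP}\mathcal C(X/H,\ft).
\]
Let $x$ denote the Chern class of the base point line bundle on any of these spaces.

\begin{lemma}\label{lem:cut}
There is a complex $G$-bundle $F\to\mathcal C$ of rank $m$ such that each fibre $F_c$ is a multiple of $\C[G_c]$, and $F^H$ has Euler class $x^{m/|H|}$ on each $\mathcal C(X/H,\ft)$.
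\end{lemma}
\begin{proof}
Suppose that $|G|$ divides $m$. Choose a line in the positive spinor space at one point of $X$, and transport it over the orbit of that point. The corresponding $|G|$ base point line bundles on $\mathcal C$ are freely permuted by $G$. Take $m/|G|$ copies of their sum.

Suppose instead that $b_1(X)=0$. Then $\mathcal C$ is the quotient by $S^1$ of a $\Gamma$-space, the irreducible part of a Coulomb slice. Let $I=\ind_{S^1}^\Gamma\C$ be induced from the standard character. The characters of $D$ and $I$ vanish off $S^1$, so
\[
D-\tfrac12h_Y\,I=\tfrac m{|G|}\,I.
\]
The left side has integer multiplicities and the right side has non-negative multiplicities. So this is an actual representation of $\Gamma$, and we take the associated bundle.
\end{proof}

Choose an invariant metric and an invariant perturbation in the chamber $\phi$. The Seiberg--Witten equations define an invariant Fredholm section $\varsigma$ over $\mathcal C$, with compact zero set $\mathcal M$. We form a virtual neighbourhood, as in \cite{rua}. Choose a finite-dimensional representation $R$ and an equivariant bundle map $\tau$ from $\mathcal C\times R$ to the target of $\varsigma$, surjective onto the cokernels along $\mathcal M$. A small invariant neighbourhood $B$ of $\mathcal M\times0$ in $\{(c,r):\varsigma(c)=\tau(c,r)\}$ is a finite-dimensional $G$-manifold. By the slice theorem we may assume that every $b\in B$ is joined to $\mathcal M$ by a path in $B^{G_b}$. Put
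\[
E=R\oplus F,\qquad\sigma(c,r)=(r,0).
\]

For $\kappa=(H,\ft)$, let $B^\kappa$ be the part of $B^H$ over $\mathcal C(X/H,\ft)$. Surjectivity passes to invariant parts, so $B^\kappa$ is a virtual neighbourhood for $(X/H,\ft)$. Lemma \ref{lem:cut} gives
\begin{equation}\label{equ:mark}
SW(X/H,\ft)=\int_{B^\kappa}e(E^H,\sigma).
\end{equation}
At $b\in\mathcal M$, the virtual representation $T_bB-R$ is the index of the linearised equations. Its character vanishes off the identity and its dimension is $2m$, so it equals $F_b$. Hence $T_bB\cong E_b$ on $\mathcal M$, and therefore on all of $B$.

\subsection{Orientations and the congruences}\label{sec:or}

A homology orientation of $X/J$ is an orientation of the index of the $J$-invariant part of $\ell=d^*\oplus d^+$. The $G$-index of $\ell$ is $-h_Y\R[G]$. Choose multiples $R_0,R_1$ of $\C[G]$ with $R_0-R_1=\frac12h_Y\C[G]$. Then $\ell\oplus(0:R_0\to R_1)$ has an invertible equivariant perturbation of finite rank. Its $J$-invariant part, together with the complex orientations of $R_0^J$ and $R_1^J$, gives a homology orientation of every $X/J$.

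We call such a system of orientations {\em standard}. A system is {\em admissible} if it differs from a standard one by the signs $u(J)$ of a unit $u\in A(G)$. Admissible systems are preserved by the maps $X/J\to X/gJg^{-1}$ induced by $g\in G$.

\begin{proof}[Proof of Theorem \ref{thm:free}]
Perturb $\sigma$ using Lemma \ref{lem:tr}. Let $b$ be a zero, let $H=G_b$, and let $\kappa(b)$ be the element with subgroup $H$ such that $b\in B^{\kappa(b)}$. For $J\subseteq H$, let $u_b(J)$ be the sign of $b$ as a zero on $B^J$. We claim that $u_b\in A(H)$. It suffices to check this for a standard system.

The orientations in \eqref{equ:mark} are defined by deforming the linearised equations to the sum of $\ell$ and a Dirac operator $D_A$. The deformation is $H$-equivariant. The complex operator
\[
D_A\oplus(0\to F_b)\oplus(0:R_1\to R_0)
\]
has index zero in $R(H)$, so it has an invertible, complex linear, equivariant perturbation of finite rank. Add this to the invertible operator defining the standard system, and transport the sum back along the deformation. For some representation $S$ of $H$, we obtain an equivariant isomorphism $\psi:T_bB\oplus S\to E_b\oplus S$ such that $\psi^J$ is positive for every $J\subseteq H$.

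Thus $u_b(J)$ is the sign of the determinant of the automorphism $\psi^{-1}\circ(d_b\sigma\oplus1)$ on $J$-fixed vectors. This sign is $(-1)^{\dim N^J}$, where $N$ is the sum of the generalised eigenspaces with negative real eigenvalue. The claim follows from Lemma \ref{lem:burn}(3).

We have $b\in B^\lambda$ if and only if $\lambda\le\kappa(b)$. So by \eqref{equ:mark} the function $(H,\ft)\mapsto SW(X/H,\ft)$ equals
\begin{equation}\label{equ:orbits}
\sum_{[b]}\ind_{\kappa(b)}(u_b),
\end{equation}
summed over the orbits of zeros. By Lemma \ref{lem:burn} it lies in $\widehat A(\cP)$, and the $n_\kappa$ are integers.

Now let $b_1(X)=d(X,\fs)=0$. The same argument applies to the section of Section \ref{sec:mm}, after smoothing. Indeed $f^K$ is the monopole map of $(X/H_K,\fs/K)$ \cite[\S3]{szy}, and $T_bB-E_b=D|_K-\R-H^+=0$ at a point of type $K$. By \eqref{equ:def}, the orbit of a zero $b$ of type $K$ contributes $u_b(1)\tr_{H_K}^G(\theta|_K)$ to $SW_{G,f}(\theta)$. Consider the homomorphism on $\widehat A(\cP)$ defined by $b_K\mapsto\tr_{H_K}^G(\theta|_K)$. Restriction followed by transfer is multiplication by the index, so this homomorphism sends $\ind_K(u)$ to $u(1)\tr_{H_K}^G(\theta|_K)$. Applying it to \eqref{equ:orbits} gives \eqref{equ:freeloc}.
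\end{proof}

\begin{corollary}
Under the hypotheses of Theorem \ref{thm:free},
\[
\sum_{g\in G}\ \sum_{\ft\,:\,(\langle g\rangle,\ft)\in\cP}SW(X/\langle g\rangle,\ft)=|G|\sum_{[\kappa]}n_\kappa.
\]
Moreover $SW(X,\fs)$ is divisible by the greatest common divisor of the indices $[G:H_\kappa]$ with $n_\kappa\neq0$.
\end{corollary}
\begin{proof}
For the function $b_\kappa$ the double sum is $\sum_g|(G/H_\kappa)^g|=|G|$, and the value at $(1,\fs)$ is $[G:H_\kappa]$.
\end{proof}

The first identity contains \cite[Theorem 1.4]{bar} for even $h_Y$.

\section{Realisation}\label{sec:real}

\subsection{Two results on Seiberg--Witten invariants}

Let $Z$ be a closed oriented $4$-manifold with $b_+(Z)>1$. We write the action of $H^2(Z;\Z)$ on spin$^c$-structures additively. Line bundles are identified with their Chern classes, and surfaces with their Poincar\'e duals.

\begin{theorem}[Taubes \cite{ta1,ta2}]\label{thm:taubes}
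If $(Z,\omega)$ is symplectic, then $SW(Z,\fs_{can})=\pm1$. If $SW(Z,\fs_{can}+e)\neq0$, then $0\le e\cdot\omega\le-c_1(Z)\cdot\omega$, and $e\cdot\omega=0$ only if $e=0$ in $H^2(Z;\Z)$.
\end{theorem}

Let $T=\alpha\times S^1\subset Z$ be a torus with neighbourhood $\alpha\times D^2\times S^1$. Knot surgery \cite{fs} replaces $D^2\times S^1$ by the exterior of a knot $\mathcal K$, matching $\partial D^2$ with the longitude and $S^1$ with the meridian. The result $Z_{\mathcal K}$ has a degree one map to $Z$ which is a homology isomorphism. It is symplectic if $Z$ and $T$ are symplectic and $\mathcal K$ is fibred.

We consider only spin$^c$-structures with $c_1\cdot T=0$. Those on $Z$ and on $Z_{\mathcal K}$ are identified by requiring them to agree outside the surgery region and to have the same relative Chern class inside it. This identification commutes with passing to covers in which the circle $S^1$ lifts.

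\begin{theorem}[\cite{fs,mt,ta3}]\label{thm:knot}
Suppose that $T$ is non-zero in real homology, and let $\sum_ja_jt^j$ be the symmetrised Alexander polynomial of $\mathcal K$. Then, with a sign independent of $\ft$,
\[
SW(Z_{\mathcal K},\ft)=\pm\sum_ja_j\,SW(Z,\ft-jT).
\]
\end{theorem}

We need this for individual spin$^c$-structures on manifolds which are not simply-connected. In that generality it follows from Taubes' product formula along an essential $3$-torus \cite[Theorem 2.7]{ta3}, which is a sum over pairs of relative spin$^c$-structures (see also \cite[Theorem 3.1]{ni}). Indeed $Z$ and $Z_{\mathcal K}$ have the same outer piece. On the inner pieces, relative spin$^c$-structures are determined by their Chern classes, and the relative invariants differ by multiplication by the Alexander polynomial \cite{mt}.

\subsection{The initial manifold}

We use a version of Gompf's construction \cite{gom}. Choose a closed oriented surface $\Sigma$ of genus at least $2$ and a surjection $\pi_1(\Sigma)\to G$. Let $r_0$ be a constant loop, and let $r_1,\dots,r_k$, $k\ge1$, normally generate the kernel. Let $\gamma_j\subset\Sigma\times S^1$ be the graph of $r_j$, perturbed so that the graphs are disjoint. Let $M_G$ be the exterior of the link $\bigcup\gamma_j$. It fibres over $S^1$ with connected fibres.

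Give $\Sigma\times S^1\times S^1$ a product symplectic form in which $S^1\times S^1$ has area $1$. Take the symplectic sum with a copy of $E(1)$ along each torus $\gamma_j\times S^1$. The result $Y_0$ is the union of $M_G\times S^1$ and $k+1$ copies of the exterior $\Omega$ of a fibre of $E(1)$. As $\Omega$ is simply-connected, $\pi_1(Y_0)=G$. Euler characteristic and signature give $b_+(Y_0)=2k+1$.

The universal cover $(X_0,\omega)$ is the union of $M\times S^1$ and copies of $\Omega$, where $M\to M_G$ is a connected $G$-cover. The boundary tori of $M$ are freely permuted. Collapsing each of them to a point gives a free $G$-space $Q$ and an equivariant map $X_0\to Q$. For each $H\subseteq G$ we have
\[
H^2(Q/H;\Z)\cong H^2(M/H,\partial;\Z)\cong H_1(M/H;\Z).
\]
With a suitable sign convention, the class of a curve $c$ pulls back to $c\times S^1\subset X_0/H$. The area of this torus is the degree of $c$ over $S^1$. Classes pulled back from $Q$ have zero product with each other and with $c_1(X_0)$.

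\begin{lemma}\label{lem:base}
\begin{enumerate}
\item The map $H_1(M;\Z)\to H^2(X_0;\Z)$ is injective.
\item There is a class $z\in H_1(M;\Z)$ whose $|G|$ translates are linearly independent.
\item There is a $\Gamma$-equivariant line bundle $L\to Q$, on which $S^1$ acts by scalars, whose pullback to $X_0$ satisfies $L\cdot\omega>-|G|\,c_1(X_0)\cdot\omega\ge0$.
\end{enumerate}
\end{lemma}
\begin{proof}
The group $H^2(M,\partial)$ injects into $H^2(M\times S^1,\partial)$. The latter injects into $H^2(X_0)$ because $H^1(\Omega)=0$. This proves (1).

The group $H_1(M;\Q)$ surjects equivariantly onto the first homology of the $G$-cover of $\Sigma$. By the Lefschetz formula that representation is $\Q^2\oplus\Q[G]^{-\chi(\Sigma)}$. This proves (2).

The obstruction to lifting the principal $G$-bundle $Q\to Q/G$ to a principal $\Gamma$-bundle is a torsion class in $H^3(Q/G;\Z)\cong\Z$, so it vanishes. A lift is a $\Gamma$-equivariant circle bundle over $Q$, and it gives a line bundle $L$. To make $L\cdot\omega$ large, tensor $L$ with the pullback of a line bundle on $Q/G$ dual to a curve of large degree. The last inequality in (3) follows from Theorem \ref{thm:taubes}.
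\end{proof}

For $K\in\cP(\Gamma)$ let $L_K=L/K$. This is a line bundle on $Q/H_K$, and we use the same name for its pullback to $X_0/H_K$. Since $X_0$ is simply-connected, the $L_K$ with $H_K=H$ are pairwise non-isomorphic on $X_0/H$, and they are all the line bundles which pull back to $L$.

\subsection{The tori}

For each $K$ choose $\alpha_K\in\pi_1(M/H_K)$ whose homology class is dual to $L_K$. Let $C_K\subseteq H_K$ be the cyclic group generated by the image of $\alpha_K$. For $\varepsilon=\pm1$ define
\[
v_K^\varepsilon(J)=\varepsilon^{|J\backslash H_K/C_K|}\quad(J\subseteq H_K),\qquad b_K^\varepsilon=\ind_K(v_K^\varepsilon).
\]
Lemma \ref{lem:burn}(3), applied to $\R[H_K/C_K]$, shows that $v_K^\varepsilon\in A(H_K)$. By Lemma \ref{lem:burn}(2), $b_K^\varepsilon$ is $\varepsilon b_K$ plus terms from proper subgroups of $K$. The function $a$ in Theorem \ref{thm:real} lies in $\widehat A(\cP(\Gamma))$ by Lemma \ref{lem:burn}(1). Downward induction on $|K|$ therefore gives a finite list $(K_i,\varepsilon_i)$, with repetitions allowed, such that
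\begin{equation}\label{equ:list}
a=\sum_ib_{K_i}^{\varepsilon_i}.
\end{equation}
Write $H_i=H_{K_i}$ and $C_i=C_{K_i}$.

Let $\xi_i$ be an element of the augmentation ideal of $\Z[H_i]$, to be chosen below. Let $\beta_i\in\pi_1(M)$ represent $\xi_iz$, and put $\alpha_i=\beta_i\alpha_{K_i}$. Then $\alpha_i$ and $\alpha_{K_i}$ have the same images in $H_i$ and in $H_1(M/H_i)$. In particular $\alpha_i$ has positive degree over $S^1$. After a homotopy, the projections of the $\alpha_i$ to $M_G$ are disjoint embedded curves, positively transverse to the fibres. Their products with $S^1$ are disjoint symplectic tori $T_i\subset Y_0$.

Let $S=\bigsqcup_iS_i$ be the set of components of the preimage of these curves in $M$, so that $S_i\cong G/C_i$. We call the subsets $gH_i/C_i\subseteq S_i$ {\em blocks}. The block $H_i/C_i$ is the preimage of $\alpha_i\subset M/H_i$. Hence the sum of the curves in any block is dual to $L$, and
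\begin{equation}\label{equ:area}
\omega\cdot(c\times S^1)=\frac{L\cdot\omega}{[H_i:C_i]}\quad\text{for }c\in S_i.
\end{equation}

\begin{lemma}\label{lem:generic}
The $\xi_i$ can be chosen so that the only functions $u:S\to\{0,\dots,4\}$ for which $\sum_cu(c)[c]\in H_1(M;\Z)$ is dual to $L$ are the indicator functions of blocks.
\end{lemma}
\begin{proof}
The component $C_i\in S_i$ is represented by $\alpha_i^{|C_i|}$. Its homology class is $\sum_{g\in C_i}g\xi_iz$ plus a class independent of $\xi_i$. So $\sum_cu(c)[c]$ is an affine function of $(\xi_i)$, with linear part
\[
\sum_i\widetilde u_i\,\xi_i\,z,\qquad\text{where }\widetilde u_i=\sum_{g\in G}u(gC_i)\,g\in\Z[G].
\]
Suppose that $u$ is not constant on some block. Then $\widetilde u_i(h-1)\neq0$ for some $i$ and some $h\in H_i$, so the linear part is non-zero by Lemma \ref{lem:base}(2). There are finitely many such $u$, and each excludes at most a proper affine subspace. Choose the lattice point $(\xi_i)$ outside these subspaces.

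Every solution $u$ is now constant on blocks. Each block has area $L\cdot\omega>0$ and $u\ge0$. So $u$ is $1$ on one block and $0$ on the others.
\end{proof}

\subsection{Computation of the invariants}

\begin{proof}[Proof of Theorem \ref{thm:real}]
The polynomials
\[
\Delta_\varepsilon(t)=1+\varepsilon t-(1+2\varepsilon)t^2+\varepsilon t^3+t^4,\qquad\varepsilon=\pm1,
\]
are monic and reciprocal, with $\Delta_\varepsilon(1)=1$. So they are the Alexander polynomials of fibred knots $\mathcal K_\varepsilon$ \cite{bur}. Let $Y$ be the symplectic manifold obtained from $Y_0$ by surgery on each $T_i$ with the knot $\mathcal K_{\varepsilon_i}$.

The circle factor $S^1$ is null-homotopic in the complement of the $T_i$, since it can be moved into a copy of $\Omega$. It is glued to the meridians, which normally generate the knot groups. By van Kampen's theorem the map $Y\to Y_0$ is therefore an isomorphism on $\pi_1$. Let $X$ be the universal cover of $Y$. Then $X/H$ is obtained from $X_0/H$ by surgery on the tori $T_c=c\times S^1$, $c\in H\backslash S$, with the same knots. The equivariant map $X\to X_0$ is a homology isomorphism of simply-connected free $G$-manifolds, so it is an equivariant homotopy equivalence.

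Let $\ft_0=\fs_{can}(Y_0)-2\sum_iT_i$, regarded as a spin$^c$-structure on $Y$ and on all its covers. Put $\fs=\ft_0+L$ on $X$. The group $\Gamma$ acts on $\fs$, so $G_\fs\cong\Gamma$ and $\fs/K=\ft_0+L_K$. Both $\ft_0$ and $\fs$ differ from $\fs_{can}(X_0)$ by classes pulled back from $Q$, so both have expected dimension zero.

Let $I$ be a line bundle on $X/H$ whose pullback to $X$ is either trivial or $L$. Repeated use of Theorem \ref{thm:knot} gives
\[
SW(X/H,\ft_0+I)=\pm\sum_{u}w(u)\,SW\Big(X_0/H,\ \fs_{can}+I-\sum_{c\in H\backslash S}u(c)T_c\Big).
\]
Here $u$ runs over the functions $H\backslash S\to\{0,\dots,4\}$. The weight $w(u)$ is the product, over all $i$ and all $c\in H\backslash S_i$, of the coefficient of $t^{u(c)}$ in $\Delta_{\varepsilon_i}$.

By \eqref{equ:area}, the pullback to $X_0$ of $e=I-\sum u(c)T_c$ has area an integer multiple of $L\cdot\omega/|G|$. If the term for $u$ is non-zero, Theorem \ref{thm:taubes} puts this area between $0$ and $-c_1(X_0)\cdot\omega$. By Lemma \ref{lem:base}(3) the area is zero, and so $e=0$. We can therefore choose a homology orientation of $X/H$ such that, for all these $I$,
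\begin{equation}\label{equ:count}
SW(X/H,\ft_0+I)=\sum_{u\,:\,\sum u(c)T_c=I}w(u).
\end{equation}

First let $I$ pull back to the trivial bundle. By \eqref{equ:area} only $u=0$ can occur. So \eqref{equ:count} is $1$ if $I$ is trivial and $0$ otherwise. Let $o(H)=\pm1$ compare our orientations with a standard system. Apply the proof of Theorem \ref{thm:free} to $(X,\ft_0)$ with the standard system. It gives an element of $\widehat A(\cP)$ whose sum over the pairs with subgroup $H$ is $o(H)$. Summing in this way takes $b_\kappa$ to the function of the $G$-set $G/H_\kappa$, so $o\in A(G)$. As $o^2=1$, our orientations are admissible.

Now let $I=L_K$ and $H=H_K$. By Lemmas \ref{lem:base}(1) and \ref{lem:generic}, any $u$ in \eqref{equ:count} pulls back to the indicator function of an $H$-invariant block $gH_i/C_i$. Invariance means that $H\subseteq gH_ig^{-1}$. For such a block $\sum u(c)T_c=L_{K'}$, where $K'$ is the subgroup of $gK_ig^{-1}$ lying over $H$. This equals $L_K$ exactly when $K\subseteq gK_ig^{-1}$. In that case
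\[
w(u)=\varepsilon_i^{|H\backslash gH_i/C_i|}=v_{K_i}^{\varepsilon_i}(g^{-1}Hg).
\]
Summing over the blocks and using \eqref{equ:list}, we obtain
\[
SW(X/H_K,\fs/K)=\sum_ib_{K_i}^{\varepsilon_i}(K)=a(K).\qedhere
\]
\end{proof}

\section{Some examples}\label{sec:ex}

\begin{example}\label{ex:real}
Theorem \ref{thm:int} fails if $G$ is only assumed to preserve the orientation of $H^+$. Let $G=\Z_2\times\Z_2$ act on $V=\C^3$, with coordinates $z_0,z_1,z_2$, by changing the signs of $z_1$ and $z_2$. Take $\Gamma=S^1\times G$, $U=V'=0$ and
\[
f(z)=\big(|z_0|^2-|z_1|^2-|z_2|^2,\ |z_1|^2-|z_2|^2,\ \operatorname{Im}\bar z_0z_1,\ \operatorname{Im}\bar z_0z_2,\ \operatorname{Re}\bar z_1z_2\big).
\]
The target $H^+$ is the sum of $\R^2$ and the three non-trivial sign representations, and $\delta=0$.

If $z_0\neq0$ and the last four components vanish, then $z_1=z_2=0$. It follows that $f^{-1}(0)=0$, so $f$ is proper and extends to a monopole map. It also follows that the preimage of $\phi=(1,0,0,0,0)$ is a single $S^1$-orbit. Up to sign, its multiplicity is the degree of $(x_1,x_2)\mapsto(x_1^2-x_2^2,x_1x_2)$. Thus $SW_{G,f}(1)=\pm2$, which is not divisible by $|G|$.

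On the other hand, if $K\neq1$ then one of the coordinates vanishes on $V^K$. So $f^K$ misses one of the points $(1,\pm1,0,0,0)$. Both lie in the chamber of $\phi$, so all the invariants $SW_{N_K,f^K}$ vanish.
\end{example}

\begin{example}
When $b_1(X)>0$, the condition on $d(X,\fs)$ in Theorem \ref{thm:free} cannot be omitted. Let $\Z_n$, $n>1$, act on $X=T^2\times S^2$ by translations of $T^2$, so that $h_Y=0$. Take $\fs=\fs_{can}+[pt\times S^2]$, for which $d(X,\fs)=2$. In the K\"ahler chamber $SW(X,\fs)=\pm1$, since exactly one sphere of the ruling passes through each point. The class $[pt\times S^2]$ has degree one on $T^2\times pt$, so $\fs$ descends to no quotient by a non-trivial subgroup. Hence $\cP$ has a single element, and \eqref{equ:cong} equals $\pm1/n$.
\end{example}

\begin{thebibliography}{99}

\bibitem{bx} S. Bai, G. Xu, An integral Euler cycle in normally complex orbifolds and $\Z$-valued Gromov--Witten type invariants. arXiv:2201.02688.

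\bibitem{bar} D. Baraglia, Equivariant Seiberg--Witten theory. arXiv:2406.00642.

\bibitem{bh} C. Broto, H.-W. Henn, Some remarks on central elementary abelian $p$-subgroups and cohomology of classifying spaces. {\em Quart. J. Math.} {\bf 44} (1993).

\bibitem{bur} G. Burde, Alexanderpolynome Neuwirthscher Knoten. {\em Topology} {\bf 5} (1966).

\bibitem{die} T. tom Dieck, {\em Transformation groups}. De Gruyter, 1987.

\bibitem{duf} J. Duflot, Depth and equivariant cohomology. {\em Comment. Math. Helv.} {\bf 56} (1981).

\bibitem{eg} D. Edidin, W. Graham, Equivariant intersection theory. {\em Invent. Math.} {\bf 131} (1998).

\bibitem{fan} F. Fang, Smooth group actions on $4$-manifolds and Seiberg--Witten invariants. {\em Internat. J. Math.} {\bf 9} (1998).

\bibitem{fs} R. Fintushel, R. Stern, Knots, links, and $4$-manifolds. {\em Invent. Math.} {\bf 134} (1998).

\bibitem{fo} K. Fukaya, K. Ono, Floer homology and Gromov--Witten invariant over integer of general symplectic manifolds: summary. {\em Adv. Stud. Pure Math.} {\bf 31} (2001).

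\bibitem{ful} W. Fulton, {\em Intersection theory}, second edition. Springer, 1998.

\bibitem{gom} R. Gompf, A new construction of symplectic manifolds. {\em Ann. of Math.} {\bf 142} (1995).

\bibitem{mt} G. Meng, C. H. Taubes, $\underline{SW}$ = Milnor torsion. {\em Math. Res. Lett.} {\bf 3} (1996).

\bibitem{na1} N. Nakamura, A free $\Z_p$-action and the Seiberg--Witten invariants. {\em J. Korean Math. Soc.} {\bf 39} (2002).

\bibitem{na2} N. Nakamura, Mod $p$ equality theorem for Seiberg--Witten invariants under $\Z_p$-actions. {\em Tokyo J. Math.} {\bf 37} (2014).

\bibitem{ni} Y. Ni, Fintushel--Stern knot surgery in torus bundles. arXiv:1510.07715.

\bibitem{par} B. Parker, Integral counts of pseudo-holomorphic curves. arXiv:1309.0585.

\bibitem{rua} Y. Ruan, Virtual neighborhoods and the monopole equations. In {\em Topics in symplectic $4$-manifolds}, International Press, 1998.

\bibitem{rw} Y. Ruan, S. Wang, Seiberg--Witten invariants and double covers of $4$-manifolds. {\em Comm. Anal. Geom.} {\bf 8} (2000).

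\bibitem{szy} M. Szymik, Bauer--Furuta invariants and Galois symmetries. {\em Q. J. Math.} {\bf 63} (2012).

\bibitem{ta1} C. H. Taubes, The Seiberg--Witten invariants and symplectic forms. {\em Math. Res. Lett.} {\bf 1} (1994).

\bibitem{ta2} C. H. Taubes, More constraints on symplectic forms from Seiberg--Witten invariants. {\em Math. Res. Lett.} {\bf 2} (1995).

\bibitem{ta3} C. H. Taubes, The Seiberg--Witten invariants and $4$-manifolds with essential tori. {\em Geom. Topol.} {\bf 5} (2001).

\end{thebibliography}

\end{document}
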